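\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newcommand\K{{\mathbb K}}
\newcommand\Z{{\mathbb Z}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{The converse to Myhill's Theorem follows from counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Bartholdi's converse to Myhill's theorem:
  \emph{every non-amenable group carries a cellular automaton with
    gardens of Eden and without mutually erasable patterns.}

  The automaton is linear, is given by an explicit formula, and can be
  built on any finite set that violates F\o lner's condition. The
  proof rests on two facts: two lines of different slopes meet once,
  and a non-zero polynomial of degree at most $r$ has at most $r$
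  roots.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a group and $A$ a finite set, the \emph{stateset}. A
\emph{configuration} is a family $\phi=(\phi_g)_{g\in G}\in A^G$, and
$G$ acts on configurations by $(h\cdot\phi)_g=\phi_{gh}$. A
\emph{cellular automaton} carried by $G$ is a continuous map
$\Theta\colon A^G\to A^G$ that commutes with this action. In concrete
terms, $\Theta(\phi)_g$ is computed from the states
$(\phi_{mg})_{m\in M}$, for a finite set $M\subseteq G$, by a rule that
does not depend on $g$; see~\cite{cc}. The automaton is \emph{linear}
if $A$ is a vector space over a finite field and $\Theta$ is a linear
map.

A \emph{pattern} is an element of $A^Y$, for a finite set
$Y\subseteq G$. It is a \emph{garden of Eden} (GOE) if no configuration
in the image of $\Theta$ extends it. Two distinct patterns in $A^Y$ are
\emph{mutually erasable patterns} (MEP) if any two configurations that
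extend them and agree outside $Y$ have the same image under $\Theta$.
To exclude MEP, it therefore suffices to check that
$\Theta(\phi)\neq\Theta(\phi')$ whenever $\phi$ and $\phi'$ differ on a
finite non-empty set.

Like~\cite{myhillconverse}, we take F\o lner's criterion~\cite{folner}
as the definition of amenability. Thus $G$ is \emph{non-amenable} if
there are a finite set $S\subseteq G$ and $\epsilon>0$ with
\begin{equation}\label{eq:expand}
  \#(SF)\ge(1+\epsilon)\#F\quad\text{for all finite }F\subseteq G.
\end{equation}

For $G=\Z^n$, Moore~\cite{moore} showed that an automaton with MEP has
GOE, and Myhill~\cite{myhill} showed that an automaton with GOE has
MEP. Both statements hold for groups of subexponential growth, by
Mach\`\i\ and Mignosi~\cite{mm}, and for all amenable groups, by
Ceccherini-Silberstein, Mach\`\i\ and Scarabotti~\cite{cms}. The purpose
of this note is a new and simpler proof that Myhill's statement holds
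for no other group.

\begin{thm}[Bartholdi~\cite{myhillconverse}]\label{thm:main}
  Every non-amenable group $G$ carries a linear cellular automaton that
  has gardens of Eden and has no mutually erasable patterns.
\end{thm}

Moore's statement also fails on every non-amenable group, by an earlier
theorem of Bartholdi~\cite{mooreconverse}. Together with~\cite{cms},
this gives the known characterization:

\begin{cor}
  For a group $G$, the following are equivalent:
  \begin{enumerate}
  \item $G$ is amenable;
  \item every cellular automaton on $G$ with MEP has GOE;
  \item every cellular automaton on $G$ with GOE has MEP.\qed
  \end{enumerate}
\end{cor}

\subsection{Origins}
Theorem~\ref{thm:main} was conjectured in~\cite[Conjecture~6.2]{cms},
following a question of Schupp~\cite{schupp}. For groups with a
non-abelian free subgroup it goes back to Muller,
see~\cite[page~55]{mm}. We keep the framework that Bartholdi took over
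from Muller's example: one looks for a linear automaton whose output
states lie in a proper subspace, and which is injective on finitely
supported configurations.

The difficulty is that the contributions of different sites to a common
neighbour may cancel. Bartholdi controls this in four steps. He replaces
$S$ by a power of itself, so that the expansion factor exceeds
$1+\log\#S$. From the cycles of permutations he builds a family of sets
whose overlaps obey precise estimates. He chooses generic matrices,
supported on these sets, that satisfy a list of rank conditions.
Finally, a weighted average finds a site whose state can be recovered
from the output. The other accounts known to us,
\cite[\S10]{survey} and~\cite[\S3]{kl}, follow the same steps.

The proof below needs none of the four. It works with $S$ and $\epsilon$
as they are given in~\eqref{eq:expand}. States are polynomials in $x$
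and $t$, and the output at a site has $r$ components. In the $i$th
component, the state of the $j$th neighbour is evaluated at
$x=c_{ij}$ and multiplied by $t^{ij}$. For all but boundedly many $i$,
a single neighbour then reaches the top power of $t$. Its leading
coefficient has nothing to cancel against, so the output can vanish
only if $c_{ij}$ is a root of that coefficient. By~\eqref{eq:expand},
there are not enough roots.

The individual devices are familiar from information theory. Evaluation
at distinct points is the Reed--Solomon code~\cite{rs}, and playing the
distance of a local code against expansion is the principle of expander
codes~\cite{ss}. Multiplication by $t^{ij}$ can be read as a delay,
whose cost is negligible on long messages, much as in interference
alignment~\cite{cj}. No result from these papers is used.

\section{Proof of Theorem~\ref{thm:main}}
Let $S=\{s_1,\dots,s_n\}$ be a finite subset of $G$, let $r$ be a
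positive integer, and let $\K$ be a field containing $rn$ distinct
elements $c_{ij}$, for $1\le i\le r$ and $1\le j\le n$. Given a family
$\phi=(\phi_g)_{g\in G}$ of polynomials in $\K[x,t]$, put
\begin{equation}\label{eq:rule}
  L_i(\phi,g)\coloneqq\sum_{j=1}^n t^{ij}\,\phi_{s_j^{-1}g}(c_{ij},t)\in\K[t]
  \qquad(1\le i\le r,\ g\in G).
\end{equation}

\begin{lem}\label{lem:count}
  Assume that all $\phi_g$ have degree at most $r$ in $x$, and that
  $F\coloneqq\{g\in G:\phi_g\neq0\}$ is finite. If $L_i(\phi,g)=0$ for
  all $i$ and $g$, then
  \[(r-n^2)\,\#(SF)\le r\,\#F.\]
\end{lem}
\begin{proof}
  For $f\in F$, write
  \[\phi_f=p_f(x)\,t^{h(f)}+\text{terms of lower degree in }t,
    \qquad p_f\neq0,\]
  and consider the set
  \[Z\coloneqq\{(f,i,j):f\in F,\ p_f(c_{ij})=0\}.\]
  Each $p_f$ has at most $r$ roots and the $c_{ij}$ are distinct, so
  $\#Z\le r\,\#F$. It remains to show that every $g\in SF$ has at least
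  $r-n^2$ preimages under the map $Z\to SF$, $(f,i,j)\mapsto s_jf$.

  Fix $g\in SF$. Put $f_j\coloneqq s_j^{-1}g$ and
  $J\coloneqq\{j:f_j\in F\}$, a non-empty set. The $j$th summand of
  $L_i(\phi,g)$ is zero for $j\notin J$, and for $j\in J$ it is
  \[p_{f_j}(c_{ij})\,t^{ij+h(f_j)}+\text{terms of lower degree}.\]
  As functions of $i$, the exponents $ij+h(f_j)$ are lines with distinct
  slopes $j\in J$, so any two of them agree for at most one $i$. Hence,
  for at least $r-n^2$ values of $i\in\{1,\dots,r\}$, these exponents
  are pairwise distinct. For such an $i$, let $j\in J$ give the largest
  exponent. The coefficient of $t^{ij+h(f_j)}$ in $L_i(\phi,g)$ is then
  $p_{f_j}(c_{ij})$. It must vanish, so $(f_j,i,j)$ belongs to $Z$ and
  is a preimage of $g$.
\end{proof}

Now let $G$ be non-amenable, and let $S=\{s_1,\dots,s_n\}$ and
$\epsilon$ satisfy~\eqref{eq:expand}. Choose positive integers $r$ and
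$d$ with
\begin{equation}\label{eq:parameters}
  (1+\epsilon)(r-n^2)>r\quad\text{and}\quad d>nr^2,
\end{equation}
and a finite field $\K$ containing $rn$ distinct elements $c_{ij}$. Set
\begin{align*}
  A&\coloneqq\{P\in\K[x,t]:\deg_xP\le r,\ \deg_tP<d\},\\
  B&\coloneqq\{Q\in\K[t]:\deg Q<d+nr\}^r.
\end{align*}
Since $\dim B=rd+nr^2<(r+1)d=\dim A$, we may identify $B$ with a proper
subspace of $A$. For $\phi\in A^G$ each $L_i(\phi,g)$ has degree less
than $d+nr$, because $ij\le nr$. Thus
\[\Theta(\phi)_g\coloneqq\big(L_1(\phi,g),\dots,L_r(\phi,g)\big)\in B\subsetneq A\]
defines a linear cellular automaton with finite stateset $A$, whose
rule reads the states at $S^{-1}g$.

Any state in $A\setminus B$, placed at a single site, is a garden of
Eden.

Suppose that two configurations differ on a finite non-empty set $F$
and have the same image. Their difference $\phi$ has support $F$ and
satisfies $\Theta(\phi)=0$. Lemma~\ref{lem:count},
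\eqref{eq:expand} and~\eqref{eq:parameters} give
\[r\,\#F\ge(r-n^2)\,\#(SF)\ge(r-n^2)(1+\epsilon)\,\#F>r\,\#F,\]
a contradiction. So $\Theta$ has no mutually erasable patterns, and
Theorem~\ref{thm:main} is proved.\qed

\appendix
\section{Group rings}
Kielak's appendix to~\cite{myhillconverse} shows that if a group ring
over a field is an Ore domain, then the group is amenable. It relies on
the following by-product of Bartholdi's construction, see
also~\cite[Proposition~10.13]{survey}. The new construction provides it
too.

\begin{prop}[Bartholdi]
  For every non-amenable group $G$ and every field $k$, there is an
  injective map of right $kG$-modules $(kG)^a\to(kG)^b$ for some
  integers $a>b$.
\end{prop}
\begin{proof}
  Repeat the construction with $\K$ a finite extension of $k$ having at
  least $rn$ elements; finiteness of $\K$ served only to make the
  stateset finite. Define $\alpha_j\colon A\to B$ by
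  $\alpha_j(P)=(t^{ij}P(c_{ij},t))_{1\le i\le r}$. The map of right
  $kG$-modules
  \[A\otimes_kkG\to B\otimes_kkG,\qquad
    P\otimes g\mapsto\sum_{j=1}^n\alpha_j(P)\otimes s_jg\]
  sends $\sum_g\phi_g\otimes g$ to $\sum_g\Theta(\phi)_g\otimes g$. It
  is injective, since $\Theta$ is injective on finitely supported
  configurations. Take $a=\dim_kA$ and $b=\dim_kB$.
\end{proof}

\end{document}
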